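\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\pref}{\mathbf{Pref}}
\newcommand{\N}{\mathbb{N}_0}

\title{The isomorphism problem of scattered deterministic\\ one-counter orderings is $\Sigma^0_3$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A language over an ordered alphabet is called scattered if the rationals cannot be embedded into its lexicographic ordering. Isomorphism of lexicographic orderings is decidable for regular languages and for well-ordered deterministic context-free languages. Scattered one-counter languages have been proposed as the next class to which decidability might extend.

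We show that it does not, even for deterministic automata. Isomorphism is undecidable already at rank $\omega$, for real-time deterministic one-counter automata that make a single turn and have no zero tests. For arbitrary deterministic one-counter automata the problem is $\Sigma^0_3$-complete. The upper bound comes from a structure theorem: if two scattered deterministic one-counter languages are isomorphic, then they are computably isomorphic. We also locate the problem for deterministic pushdown automata.
\end{abstract}

\section{Introduction}

An ordering of an alphabet induces the lexicographic ordering on words, and so turns every language into a linear ordering. An automaton can thus serve as a finite description of an infinite order type. Two basic questions arise for each class of automata: which order types can be described, and can one tell whether two descriptions denote the same type? This line of research goes back to Courcelle's work on frontiers of infinite trees~\cite{Cou78}.

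For scattered orderings, the first question is measured by the Hausdorff rank. Regular languages have finite rank, and context-free ones have rank below $\omega^\omega$~\cite{BE11,EI12}. Confirming a conjecture of Kuske, Iv\'an~\cite{Iv} showed that one-counter languages have rank below $\omega^2$.

The isomorphism problem is decidable for regular languages~\cite{Tho86,BE05}, in polynomial time for deterministic automata~\cite{LM13}. For context-free languages it is undecidable~\cite{Es11a} and in fact $\Sigma^1_1$-complete~\cite{KLL13}, but these proofs use dense orderings. On the scattered side, Gelle and Iv\'an gave algorithms for well-ordered deterministic context-free languages~\cite{GI18} and for context-free languages of rank at most one~\cite{GI19}. Kuske~\cite{Ku14} proved undecidability of isomorphism for scattered tree-automatic orderings, and of rigidity for scattered deterministic context-free ones.

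Gelle and Iv\'an~\cite{GI18} asked whether their algorithm for well-orderings can be lifted to scattered orderings. Iv\'an~\cite{Iv} lists the scattered isomorphism problem as open both for context-free and for one-counter languages, and suggests the restricted one-counter languages as a class where it may be decidable. (The preprint~\cite{GI19} reports an undecidability result for nondeterministic grammars, which the later paper~\cite{Iv} does not retain. We do not use it.) The deterministic case is where one would most expect an algorithm. These orderings have a decidable monadic second-order theory, and there is no way to hide an undecidable intersection problem in a union of two languages.

In this paper we answer these questions negatively, already for deterministic restricted one-counter languages. We also determine the exact complexity for deterministic one-counter automata, and show that isomorphic scattered languages of this class always have a computable isomorphism.

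The lower bounds rest on one observation. For suitable orderings $K$, $K'$ and $Y$, the type of
\[\cdots+K+K+Y+K'+K'+\cdots\]
remembers $Y$, except that it confuses $Y=K$ with $Y=K'$. Nesting such contexts identifies any prescribed sequence of pairs and nothing else, and one counter suffices to do the nesting. Two-sided periodic sums were used in~\cite{Ku14} to create automorphisms; here they are used to form quotients. For the upper bound we extend the equational treatment of regular words~\cite{BE05} by a cancellation rule and finitely many axioms that depend on the automaton.

\section{Notation}

We refer to~\cite{Ros82} for linear orderings and to~\cite{Rog67,AK00} for computability. The set of nonnegative integers is $\N$.

\subsection{Linear orderings}

All orderings are countable, and $A\simeq B$ means that $A$ and $B$ are isomorphic. The types of the nonnegative integers, the negative integers and the integers are $\omega$, $-\omega$ and $\zeta$. A number $m$ also stands for the $m$-element ordering. We write $A+B$ and $\sum_{i\in I}A_i$ for ordered sums, and $A\times I$ for the sum of $I$ copies of $A$. A \emph{cut} divides an ordering into an initial and a final segment, either of which may be empty. An ordering is \emph{scattered} if the rationals do not embed into it.

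For each ordinal $\alpha$ there is an equivalence relation $\sim_\alpha$ with convex classes. The relation $\sim_0$ is equality; $x\sim_{\alpha+1}y$ holds if only finitely many $\sim_\alpha$-classes lie between $x$ and $y$; at limits we take unions. An ordering is scattered if and only if it has finitely many $\sim_\alpha$-classes for some $\alpha$. The least such $\alpha$ is its \emph{rank}. This is the variant of the Hausdorff rank used in~\cite{EI12,Iv}. We use the following standard facts.
\begin{itemize}
\item[(R1)] The relation $\sim_\alpha$ of a convex subset is the restriction of that of the whole ordering. For $\alpha\geq1$ and $x\leq y$, we have $x\sim_\alpha y$ if and only if $\rank([x,y])<\alpha$.
\item[(R2)] $\rank(A+B)=\max\{\rank(A),\rank(B)\}$. If $A$ is nonempty, then $A\times\omega$ and $A\times(-\omega)$ have rank $\rank(A)+1$.
\end{itemize}
An \emph{$\alpha$-ray}, for $\alpha\geq1$, is an ordering of rank $\alpha$ whose proper initial segments all have smaller rank. It has no greatest element, and its nonempty final segments are again $\alpha$-rays. Cutting each $\sim_\alpha$-class at one of its elements and applying (R1), we get:
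\begin{itemize}
\item[(R3)] An ordering of rank $\alpha\geq1$ is a finite sum of orderings of smaller rank, $\alpha$-rays and reversed $\alpha$-rays.
\end{itemize}

\subsection{Formal languages}

Alphabets are finite and linearly ordered. For finite or infinite words, $u<_\ell v$ means that $u$ is a proper prefix of $v$, or has the smaller letter at the first position where the two differ. We identify a language $L$ with the ordering $(L,<_\ell)$. The set of prefixes of words of $L$ is $\pref(L)$, and $L$ is \emph{prefix-free} if no word of $L$ is a proper prefix of another. An infinite word of the form $uv^\omega$ is \emph{ultimately periodic}.

It is decidable whether a context-free language is scattered~\cite{Es11b}. We also need the following fact from~\cite[Section~3]{Iv}.
\begin{itemize}
\item[(L)] If $L$ is scattered and $uV^*\subseteq\pref(L)$, then all words of $V$ are powers of a single word.
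\end{itemize}

\subsection{Deterministic one-counter automata}

A \emph{deterministic one-counter automaton}, or \emph{doca}, has finitely many states and a counter that holds a nonnegative integer, initially $0$. A \emph{configuration} is a pair $(q,n)$ of a state and a counter value. On reading a letter, the automaton changes its state and adds $-1$, $0$ or $1$ to the counter. The move is determined by the state, the letter and whether $n=0$, and it may be undefined. Whether $(q,n)$ is accepting depends on $q$ and on whether $n=0$. Our automata thus work in real time. This loses no order types, since $\varepsilon$-moves can be made to read a dummy letter.

A doca is \emph{restricted} if it accepts only with counter $0$ and its moves do not depend on the counter, except that a decrement is blocked at $0$. Its language is then a restricted one-counter language in the sense of~\cite{Iv}. A doca is \emph{one-turn} if no run has an increment after a decrement.

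\subsection{Computability}

We write c.e.\ for computably enumerable, and $W_e$ for the $e$-th c.e.\ set. The set of those $e$ for which $W_e$ is cofinite is $\Sigma^0_3$-complete~\cite{Rog67}. Ordinals below $\omega^\omega$ are coded by their Cantor normal forms. For $\gamma\leq\omega^\omega$, the set $\emptyset^{(\gamma)}$ is the $\gamma$-th Turing jump of $\emptyset$. At a limit $\gamma$ it consists of the codes of the pairs $(\beta,n)$ with $\beta<\gamma$ and $n\in\emptyset^{(\beta)}$.

\section{Some order-theoretic properties of blocks}

We first single out orderings that can be recognized inside a sum, like the letters of a word.

\begin{definition}
For $\alpha\geq1$, an \emph{$\alpha$-block} is a nonempty ordering that consists of one $\sim_\alpha$-class and has no nonempty final segment of rank less than $\alpha$.
\end{definition}

An $\alpha$-block is scattered of rank $\alpha$. For example,
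\[\langle m\rangle=\zeta\times(-\omega)+m+\zeta\times\omega\]
is a $2$-block for each $m\in\N$. These blocks are pairwise nonisomorphic: $\langle0\rangle$ has no finite $\sim_1$-class, and for $m>0$ the only finite $\sim_1$-class of $\langle m\rangle$ has size $m$.

\begin{proposition}\label{blocks}
\begin{enumerate}
\item In any sum of $\alpha$-blocks, the $\sim_\alpha$-classes are the summands. A $\zeta$-indexed sum of $\alpha$-blocks is an $(\alpha+1)$-block.
\item Let $\alpha_0<\alpha_1<\cdots$ have supremum $\lambda$. For each $l$, let $B_l$ be an $\alpha_l$-block that is a $\sim_{\alpha_l}$-class of $B_{l+1}$. Then $B=\bigcup_l B_l$ is a $\lambda$-block, and $B_l$ is a $\sim_{\alpha_l}$-class of $B$. If $C=\bigcup_lC_l$ is another such union for the same ordinals and $B\simeq C$, then $B_l\simeq C_l$ for some $l$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $x<y$ lie in different summands, then $[x,y]$ contains a nonempty final segment of an $\alpha$-block, so $x\not\sim_\alpha y$. In a $\zeta$-indexed sum, finitely many summands lie between any two elements, and each nonempty final segment contains infinitely many summands. This proves the first item.

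For the second, (R1) and induction show that $B_l$ is a $\sim_{\alpha_l}$-class of each later $B_m$, hence of $B$. Any two elements of $B$ lie in a common $B_l$. A nonempty final segment of $B$ contains a nonempty final segment of $B_l$ for all large $l$. So $B$ is a $\lambda$-block. Finally, let $f:B\to C$ be an isomorphism and $x\in B_0$. Choose $l$ with $f(x)\in C_l$. Then $f$ maps the $\sim_{\alpha_l}$-class of $x$, which is $B_l$, onto $C_l$.
\end{proof}

\begin{proposition}\label{merge}
Let $K,K',Y,Y'$ be $\alpha$-blocks. Then
\[K\times(-\omega)+Y+K'\times\omega\ \simeq\ K\times(-\omega)+Y'+K'\times\omega\]
if and only if $Y\simeq Y'$, or each of $Y$ and $Y'$ is isomorphic to $K$ or to $K'$.
\end{proposition}
\begin{proof}
If $Y$ is isomorphic to $K$ or $K'$, then the left side is isomorphic to $K\times(-\omega)+K'\times\omega$. This gives one direction. For the other, an isomorphism maps summands onto summands by Proposition~\ref{blocks}. If one of $Y,Y'$ is isomorphic to neither $K$ nor $K'$, it can only be matched with the other.
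\end{proof}

We now iterate this. Given pairs $(K_l,K'_l)$, $l\in\N$, of $\alpha$-blocks, let $E_0$ and $E'_0$ be empty and put
\begin{equation}\label{rec}
\begin{aligned}
T_l(Y)&=E_l+Y+E'_l,\\
P_l&=T_l(K_l)\times(-\omega),&\qquad P'_l&=T_l(K'_l)\times\omega,\\
E_{l+1}&=P_l+E_l,&E'_{l+1}&=E'_l+P'_l.
\end{aligned}
\end{equation}
Let $E=\cdots+P_1+P_0$ and $E'=P'_0+P'_1+\cdots$, and put $T(Y)=E+Y+E'$. Let $\approx_l$ be the least equivalence relation on $\alpha$-blocks that contains isomorphism and the pairs $(K_i,K'_i)$ with $i<l$. Let $\approx$ be the union of these relations.

\begin{proposition}\label{quotient}
Let $Y,Y'$ be $\alpha$-blocks. Then $T_l(Y)$ is an $(\alpha+l)$-block, and $T_l(Y)\simeq T_l(Y')$ if and only if $Y\approx_lY'$. Likewise $T(Y)$ is an $(\alpha+\omega)$-block, and $T(Y)\simeq T(Y')$ if and only if $Y\approx Y'$.
\end{proposition}
\begin{proof}
The first claim is clear for $l=0$. We have
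\[T_{l+1}(Y)=T_l(K_l)\times(-\omega)+T_l(Y)+T_l(K'_l)\times\omega .\]
By induction and Proposition~\ref{blocks}, this is an $(\alpha+l+1)$-block in which $T_l(Y)$ is a $\sim_{\alpha+l}$-class. By Proposition~\ref{merge}, it is isomorphic to $T_{l+1}(Y')$ exactly when $Y\approx_lY'$ or each of $Y,Y'$ is $\approx_l$-equivalent to $K_l$ or $K'_l$. That is the relation $\approx_{l+1}$.

The ordering $T(Y)$ is the union of the $T_l(Y)$. By Proposition~\ref{blocks} it is an $(\alpha+\omega)$-block, and $T(Y)\simeq T(Y')$ implies $T_l(Y)\simeq T_l(Y')$ for some $l$. The converse holds because $T(Y)$ and $T(Y')$ arise from $T_l(Y)$ and $T_l(Y')$ by adding the same orderings on the left and on the right.
\end{proof}

\section{The main results}

Our first result shows that the isomorphism problem is undecidable at the first infinite rank, for a very weak kind of automaton and with one side fixed.

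\begin{theorem}\label{thm-undec}
There is a scattered ordering $O$ of rank $\omega$ for which the following problem is undecidable. Given a restricted one-turn doca whose language is scattered of rank $\omega$, is this language isomorphic to $O$?
\end{theorem}

The next two results describe the whole class of deterministic one-counter orderings.

\begin{theorem}\label{thm-comp}
If two scattered languages accepted by docas are isomorphic, then there is a computable isomorphism between them.
\end{theorem}

\begin{theorem}\label{thm-sigma}
The set of pairs of docas that accept isomorphic scattered languages is $\Sigma^0_3$-complete. Hardness holds already for languages of rank $\omega\times2$.
\end{theorem}

Finally, the arithmetical upper bound is specific to a single counter.

\begin{theorem}\label{thm-dpda}
The set $\emptyset^{(\omega^\omega)}$ is many-one reducible to the isomorphism problem of scattered deterministic context-free languages, and this problem is Turing reducible to $\emptyset^{(\omega^\omega)}$.
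\end{theorem}

The proofs are organized as follows.
\begin{itemize}
\item Section~\ref{sec-lower} shows that a doca can carry out the recursion~\eqref{rec}. We use this to identify each configuration of a register machine with its successor, which gives Theorem~\ref{thm-undec}. A second round of identifications gives $\Sigma^0_3$-hardness.
\item Section~\ref{sec-calc} shows that a scattered doca language has, up to copying, only finitely many rays that are not visibly periodic. We then set up a calculus of equations between its intervals.
\item Section~\ref{sec-complete} proves that this calculus is complete. Theorem~\ref{thm-comp} and the upper bound of Theorem~\ref{thm-sigma} follow.
\item Section~\ref{sec-stack} nests the construction of Proposition~\ref{quotient} and proves Theorem~\ref{thm-dpda}.
\end{itemize}

\section{Forming quotients with one counter -- the lower bounds}\label{sec-lower}

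It is convenient to specify docas by equations. There is one accepting state $\mathbf 1$, which has no moves, so all accepted languages are prefix-free. For a state $X$, let $X(n)$ be the ordering of the words accepted from $(X,n)$. The equation
\[X(n)=Y_1(n+e_1)+\cdots+Y_k(n+e_k)\qquad(e_i\in\{-1,0,1\})\]
prescribes that on the $i$-th letter, $X$ moves to $Y_i$ and adds $e_i$ to the counter. The equation then holds between the corresponding orderings. A state may have one equation for $n=0$ and another for $n>0$.

Call a sequence $(A_n)$ of orderings \emph{definable} if $A_n\simeq X(n)$ for all $n$, for some state $X$ of such a doca. Call an ordering definable if it is a member of a definable sequence.

\begin{proposition}\label{closure}
The following are effectively definable.
\begin{enumerate}
\item The constant sequence whose value is a definable ordering.
\item For definable $(A_n)$ and $(B_n)$, the sequences $A_n+B_n$, $A_n\times\omega$ and $A_n\times(-\omega)$.
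\item For definable $(A_n)$, the sequences $A_n+A_{n+1}+\cdots$ and $\cdots+A_{n+1}+A_n$.
\item The solutions of a finite system of recurrences $X_i(n+1)=t_i$ with definable initial values. Here each $t_i$ is built by the operations of item~2 from the $X_j(n)$ and the $n$-th members of given definable sequences.
\end{enumerate}
\end{proposition}
\begin{proof}
For the constant value $X(m)$, count down to $0$, count up to $m$ and enter $X$. Sums are immediate. With letters $a<b$, the equation $X(n)=A(n)+X(n)$ makes $X$ read a word of $b^*a$ before entering $A$, so $X(n)\simeq A(n)\times\omega$. In the same way $X(n)=X(n)+A(n)$ defines $A(n)\times(-\omega)$. The equations $X(n)=A(n)+X(n+1)$ and $X(n)=X(n+1)+A(n)$ give item~3.

For item~4, introduce a state for each subterm of each $t_i$, as in item~2. On a positive counter, $X_i$ decrements and enters the state for $t_i$. On a zero counter it enters a state for its initial value. Correctness follows by induction on $n$.
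\end{proof}

In particular the sequences $an+b$ and $a2^n+b$ of finite orderings are definable for $a,b\in\N$. So are the corresponding sequences of blocks $\langle an+b\rangle$ and $\langle a2^n+b\rangle$.

\begin{corollary}\label{defquot}
Suppose that the sequence of pairs $(K_l,K'_l)$ interleaves $k$ definable sequences, that is, $(K_{kn+i})_n$ and $(K'_{kn+i})_n$ are definable for $0\leq i<k$. Then $E$ and $E'$ are effectively definable.
\end{corollary}
\begin{proof}
Put $Q_n=P_{kn+k-1}+\cdots+P_{kn}$ and $Q'_n=P'_{kn}+\cdots+P'_{kn+k-1}$. By~\eqref{rec}, these are fixed terms in $E_{kn}$, $E'_{kn}$ and the $n$-th members of the given sequences. Also
\[E_{k(n+1)}=Q_n+E_{kn},\qquad E'_{k(n+1)}=E'_{kn}+Q'_n.\]
By items~4 and~2, $(Q_n)$ and $(Q'_n)$ are definable. Item~3 gives $E=\cdots+Q_1+Q_0$ and $E'=Q'_0+Q'_1+\cdots$.
\end{proof}

We apply this to the arithmetical coding of register machines, due to Minsky~\cite{Min67} and Conway~\cite{Con72}. As in Post's treatment of Thue systems~\cite{Post47}, determinism lets us ignore the direction of the machine's steps.

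\begin{proposition}\label{table}
From $e$ one can compute a number $s$ and definitions of orderings $E,E'$ such that every $T(\langle m\rangle)=E+\langle m\rangle+E'$ is an $\omega$-block, and for all $j$,
\[T(\langle s2^j+1\rangle)\simeq T(\langle0\rangle)\iff j\in W_e.\]
Moreover, each $T(\langle m\rangle)$ is effectively isomorphic to the language of a restricted one-turn doca.
\end{proposition}
\begin{proof}
Take a register machine that halts exactly on $W_e$, with the input in the first register and the others initially zero. Number its instructions $1,\ldots,s-1$, starting with $1$. Assign distinct primes $p_r$ to the registers, with $p_1=2$. Code the configuration with instruction $i$ and register contents $c_r$ by $s\prod_rp_r^{c_r}+i$. Define a partial function $F$ on $\N$ by the following rules, for all $n\in\N$.
\begin{itemize}
\item If instruction $i$ increments register $r$ and jumps to $i'$, then $F(sn+i)=sp_rn+i'$.
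\item If $i$ decrements register $r$ and jumps to $i'$ when possible, and jumps to $i''$ otherwise, then $F(sp_rn+i)=sn+i'$, and $F(s(p_rn+b)+i)=s(p_rn+b)+i''$ for $0<b<p_r$.
\item If $i$ halts, then $F(sn+i)=0$.
\end{itemize}
Then $j\in W_e$ if and only if the $F$-orbit of $s2^j+1$ reaches $0$. The value $F(0)$ is undefined, and whenever $F(m)$ is defined, the orbit of $m$ reaches $0$ exactly when that of $F(m)$ does. So in the equivalence relation generated by the pairs $(m,F(m))$, the class of $0$ is the set of numbers whose orbit reaches $0$.

The graph of $F$ is a finite union of sets $\{(f_i(n),g_i(n)):n\in\N\}$, where $f_i$ and $g_i$ are affine with coefficients in $\N$. Interleave the sequences $(\langle f_i(n)\rangle,\langle g_i(n)\rangle)$ and apply Proposition~\ref{quotient} with $\alpha=2$, together with Corollary~\ref{defquot}. This proves the first claim.

For the second, consider a single system of recurrences whose variables are $E_{kn}$, $E'_{kn}$, the numbers $f_i(n)$ and $g_i(n)$, and a variable $I$ with $I(0)=1$ and $I(n+1)=I(n)$. Using $I$ in place of the constant $1$, all right-hand sides and the terms $Q_n,Q'_n$ involve only these variables. All initial values are finite.

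Now change the automaton of Proposition~\ref{closure} so that it accepts only with counter $0$, and let each variable state offer two letters regardless of the counter. The first letter decrements and enters the state for the right-hand side. The second enters a finite automaton for the initial value, which leaves the counter alone. At $n=0$ the first letter is blocked, and at $n>0$ the second leads to no accepted word. So all order types are as before, without any zero test.

The initial state chooses between the sum $\cdots+Q_1+Q_0$, a finite automaton for $\langle m\rangle$, and the sum $Q'_0+Q'_1+\cdots$. Increments occur only while the index of a summand is being chosen, so the automaton is one-turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-undec}]
Fix $e$ with $W_e$ undecidable and let $O=T(\langle0\rangle)$. Map $j$ to the automaton for $T(\langle s2^j+1\rangle)$.
\end{proof}

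\begin{proposition}\label{hard}
From $e$ one can compute two docas whose languages are scattered of rank $\omega\times2$, and are isomorphic if and only if $W_e$ is cofinite.
\end{proposition}
\begin{proof}
With $T$ from Proposition~\ref{table}, put $B=T(\langle0\rangle)$ and $A_j=T(\langle s2^j+1\rangle)$. Let
\[Y_n=B\times(-\omega)+A_n+A_{n+1}+\cdots,\qquad Z=B\times\zeta.\]
These are $(\omega+1)$-blocks, and they are definable by Proposition~\ref{closure}. By Proposition~\ref{blocks}, $Y_n\simeq Z$ if and only if $A_j\simeq B$ for all $j\geq n$, that is, if and only if $W_e$ contains all $j\geq n$.

Apply Proposition~\ref{quotient} to the pairs $(Y_0,Y_n)$, $n\in\N$, and call the resulting operation $\widehat T$. The $\approx$-class of $Y_0$ consists of the blocks isomorphic to some $Y_n$. Hence $\widehat T(Y_0)\simeq\widehat T(Z)$ if and only if $W_e$ is cofinite. Both orderings are definable by Corollary~\ref{defquot}, and both have rank $\omega+1+\omega=\omega\times2$.
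\end{proof}

\section{A calculus for the intervals of a one-counter language}\label{sec-calc}

In this section and the next, $L$ is a fixed scattered language accepted by a doca. We assume that $L$ is prefix-free. This can be arranged by appending to each word a new letter that is smaller than all others. Reversing the order of the alphabet then reverses the ordering of $L$. So each statement below has a mirror image, which we use without proving it again.

Write $u\equiv u'$ if the words $u$ and $u'$ lead to the same configuration. A \emph{branch} is an infinite word all of whose finite prefixes lie in $\pref(L)$.

\begin{proposition}\label{branches}
Every branch is ultimately periodic. There is a finite set $\mathcal B$ of branches such that each branch $\xi$ satisfies one of the following.
\begin{enumerate}
\item[(i)] $\xi=uv^\omega$, where $v$ is nonempty and $u\equiv uv$.
\item[(ii)] $\xi=u\xi'$, where $u'\xi'\in\mathcal B$ for some $u'\equiv u$.
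\end{enumerate}
In both cases $u$ can be chosen arbitrarily long.
\end{proposition}
\begin{proof}
Suppose first that some configuration occurs infinitely often along $\xi$. Write $\xi=uv_1v_2\cdots$, cutting at its occurrences. Then $u\{v_1,v_2,\ldots\}^*\subseteq\pref(L)$, so (L) gives $\xi=uv_1^\omega$, and (i) holds.

Otherwise the counter tends to infinity along $\xi$. Call a configuration \emph{live} if some word is accepted from it. The live configurations of a pushdown automaton form a regular set~\cite{BEM97}. So there are $t,p\geq1$ such that, for $n\geq t$, liveness of $(q,n)$ depends only on $q$ and $n\bmod p$.

For a state $q$, let $V_q$ be the set of words that lead from $(q,n)$ back to state $q$, never take the counter below $n$, and increase it by a multiple of $p$. This set is the same for all $n\geq1$. If $V_q$ contains a word that strictly increases the counter, fix one such word $v_q$, and let $c_q$ be its increase.

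There are infinitely many moments along $\xi$ after which the counter never drops below its current value. Infinitely many of them have the same state $q$, the same counter value modulo $p$, and a counter value of at least $t$. Cutting there, we get $\xi=uv_1v_2\cdots$ with all $v_i\in V_q$, where $u$ leads to a live configuration $(q,n)$ with $n\geq t$. In particular $v_q$ is defined. Every word of $uV_q^*$ leads to a live configuration, so (L) gives $\xi=uv_q^\omega$.

Assign to $\xi$ the pair $(q,\,n\bmod c_q)$. For each of the finitely many pairs that occur, put one branch with this pair into $\mathcal B$. If $u'v_q^\omega$ is the branch chosen for the pair of $\xi$, then $uv_q^i\equiv u'v_q^j$ for suitable $i,j$. So (ii) holds.

Finally, $u$ can be lengthened by powers of $v$ in (i), and by prefixes of $\xi'$ in (ii).
\end{proof}

For finite or ultimately periodic words $\xi\leq_\ell\xi'$, we call
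\[[\xi,\xi')=\{w\in L:\xi\leq_\ell w<_\ell\xi'\}\]
an \emph{interval}. Algorithms receive it as the pair $(\xi,\xi')$. An interval is the intersection of $L$ with a regular language, so it is decidable whether it is empty, is a singleton, or equals another interval as a set.

Every convex subset of $L$ is an interval. It suffices to write each initial segment $S$ as $[\varepsilon,\xi)$. If $S$ is empty, take $\xi=\varepsilon$. If $S$ has a greatest element $x$, take $\xi=xa$ for any letter $a$. Otherwise build $\xi$ letter by letter, always choosing the greatest letter that keeps the word in $\pref(S)$. This never reaches a word of $S$, as such a word would be the greatest one. So it yields a branch $\xi$ with $S=[\varepsilon,\xi)$.

For each $\delta\in\mathcal B$ such that some final segment of $[\varepsilon,\delta)$ is a ray, fix one such final segment that has a least element. Let $\mathcal R$ be the finite set of these rays. For $D\in\mathcal R$ and $x\in D$, we call $D_x=\{y\in D:x\leq_\ell y\}$ a \emph{tail} of $D$. A ray is \emph{periodic} if it has a final segment isomorphic to $A\times\omega$ for some nonempty $A$. If $D\in\mathcal R$ is periodic, then by rotating $A$ we see that $D_x\simeq I\times\omega$ for some $x$ and some interval $I$.

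A \emph{term} is built from intervals by the operations $+$, ${}\times\omega$ and ${}\times(-\omega)$. Its \emph{value} is the ordering that it denotes, and we apply words such as rank and ray to terms through their values. An equation between terms is \emph{true} if the two values are isomorphic.

We derive equations by reflexivity, symmetry, transitivity and replacement of equal subterms, from the following axioms and their mirror images. Here $0$ is the empty interval.
\begin{itemize}
\item[(A1)] The operation $+$ is associative with unit $0$, and
\[0\times\omega=0,\qquad(s+t)\times\omega=s+(t+s)\times\omega,\qquad(t+\cdots+t)\times\omega=t\times\omega.\]
\item[(A2)] $I=J$ if the intervals $I,J$ are equal as sets or are both singletons. Also $[\xi,\xi'')=[\xi,\xi')+[\xi',\xi'')$ for $\xi\leq_\ell\xi'\leq_\ell\xi''$.
\item[(A3)] $[u\xi,u\xi')=[u'\xi,u'\xi')$ if $u\equiv u'$. Also $[u,uv^\omega)=[u,uv)\times\omega$ if $u\equiv uv$ and $v$ is nonempty.
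\item[(A4)] For each periodic $D\in\mathcal R$, one true equation $D_a=I\times\omega$ with $I$ an interval. For each pair $D,D'\in\mathcal R$ with isomorphic tails, one true equation $D_a=D'_b$.
\end{itemize}
The first axiom in (A3) is true because all words of $[u\xi,u\xi')$ begin with $u$, and $u$ may be replaced by $u'$. The second is true because $[u,uv^\omega)$ is the sum of the mutually isomorphic intervals $[uv^i,uv^{i+1})$. Its mirror image reads $[uv^\omega,uz^\omega)=[uvz^\omega,uz^\omega)\times(-\omega)$, where $z$ is the greatest letter.

The list (A4) is finite. We do not claim that it, or $\mathcal R$, can be computed from the automaton. The algorithms below have this finite information built in.

\begin{proposition}\label{basic}
\begin{enumerate}
\item For each term $t$ and each cut of its value, an equation $t=t_1+t_2$ is derivable in which $t_1$ and $t_2$ denote the two sides of the cut.
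\item If an interval $I$ is an $\alpha$-ray, then an equation $I=p+s$ is derivable, where $p$ is a sum of intervals of rank less than $\alpha$. The term $s$ is either a tail of a member of $\mathcal R$, or is $J\times\omega$ for an interval $J$ of rank less than $\alpha$.
\item The relation $\rank(I)\leq\rank(J)$ on intervals is decidable.
\end{enumerate}
\end{proposition}
\begin{proof}
Item~1 follows by induction on $t$. For intervals use (A2), since every cut has a name. For $t=s\times\omega$, the instance $s\times\omega=s+s\times\omega$ of (A1) lets us unfold as many copies of $s$ as needed to reach the cut. The other cases are immediate or symmetric.

For item~2, $I$ has no greatest element, so it is a final segment of $[\varepsilon,\xi)$ for a branch $\xi$ constructed as above. For each sufficiently long prefix $u$ of $\xi$, the interval $[u,\xi)$ is a nonempty final segment of $I$. Apply Proposition~\ref{branches}. In case (i), (A3) turns this segment into $[u,uv)\times\omega$. In case (ii), (A3) turns it into a final segment $[u',\delta)$ of $[\varepsilon,\delta)$ with $\delta\in\mathcal B$. This segment is a ray, and cutting it at a sufficiently large element leaves a tail of a member of $\mathcal R$. All the intervals cut off correspond to proper initial segments of rays of rank $\alpha$.

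For item~3, call a term \emph{reduced} if each of its intervals is empty, a singleton, a tail of a member of $\mathcal R$, or a mirror image of such a tail. By (R3), item~2 and induction on the rank, every interval is derivably equal to a reduced term. We can find such a term by searching through derivations. By (R2), its rank can be computed in the form $\rho+n$. Here $n\in\N$, and $\rho$ is $0$ or the rank of one of the finitely many rays and reversed rays just mentioned. A finite table suffices to compare ordinals of this form.
\end{proof}

Initial summands cannot be cancelled in general, as $(-\omega)+\zeta\simeq(-\omega)+1+\zeta$ shows. We add the following restricted rule, and its mirror image, to the calculus.
\begin{itemize}
\item[(C)] Let $A$ and $W$ be intervals, where $W$ has a least element $x$ and a greatest element $y\neq x$, and $\rank(A)\leq\rank(W)$. From $A+W+s=A+W+t$ derive $W+s=W+t$.
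\end{itemize}

\begin{proposition}\label{sound}
Every derivable equation is true, and the set of derivable equations is c.e.
\end{proposition}
\begin{proof}
We check rule (C). Let $\beta=\rank(W)$. Then $x\not\sim_\beta y$ by (R1). So $W=W_1+W_2$, where $W_1$ is the $\sim_\beta$-class of $x$ in $W$ and $W_2$ is nonempty. The ordering $A+W_1$ has a finite number $m$ of $\sim_\beta$-classes. By (R1), it is the union of the first $m$ classes on both sides of the premise. Any isomorphism therefore preserves it and gives $W_2+s\simeq W_2+t$. Adding $W_1$ yields the conclusion.

The axioms can be enumerated, and so can the instances of (C), by Proposition~\ref{basic}.
\end{proof}

\section{Completeness of the calculus -- the upper bound}\label{sec-complete}

\begin{proposition}\label{complete}
Every true equation is derivable.
\end{proposition}
\begin{proof}
Let $t=t'$ be true, with values of rank $\alpha$. We use induction on $\alpha$. A term with a finite value is derivably a sum of singletons, or $0$, so the case $\alpha=0$ follows from (A1) and (A2).

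Let $\alpha\geq1$. Decompose the common value according to (R3), and split both terms along the corresponding cuts by Proposition~\ref{basic}. The induction hypothesis handles the pieces of smaller rank. By symmetry we may therefore assume that $t$ and $t'$ are $\alpha$-rays. We begin with two claims.

\medskip\noindent\textbf{Claim 1.} \emph{Let $D\in\mathcal R$ have rank $\alpha$, let $D_a=s$ be derivable, and let $g$ be an isomorphism from $D_a$ onto the value of $s$. Let $x\in D_a$, and let $s=s_1+s_2$ be a derivable splitting at the cut just before $g(x)$. Then $D_x=s_2$ is derivable.}

Let $A=[a,x)$, which has some rank $\beta<\alpha$. The ray $D_x$ has infinitely many $\sim_\beta$-classes. So there is $y>_\ell x$ in $D$ such that the closed interval $W$ from $x$ to $y$ has rank at least $\beta$. Write $D_x=W+U$, and split $s_2=s_3+s_4$ just after $g(y)$. By the induction hypothesis, $A=s_1$ and $W=s_3$ are derivable. Hence so is $A+W+U=A+W+s_4$. Rule (C) gives $W+U=W+s_4$, and so $D_x=s_2$.

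\medskip\noindent\textbf{Claim 2.} \emph{Every term that is an $\alpha$-ray is derivably equal to some $p+s$, where $p$ has rank less than $\alpha$, and $s$ is either of the form $q\times\omega$ or a tail of a nonperiodic member of $\mathcal R$.}

We use induction on the term. For a sum $t_1+t_2$, either $t_2$ is empty, or $t_2$ is an $\alpha$-ray and $t_1$ has smaller rank. A term $q\times\omega$ already has the required form. A term $q\times(-\omega)$ is not a ray. For an interval, Proposition~\ref{basic} leaves only the case of a tail $D_x$ of a periodic $D\in\mathcal R$. Take the axiom $D_a=I\times\omega$, and increase $x$ so that $x\in D_a$. Splitting $I\times\omega$ leaves a final part of the form $I'+I\times\omega$, and Claim~1 derives $D_x=I'+I\times\omega$.

\medskip
Bring $t$ and $t'$ into the form of Claim~2, and fix an isomorphism $f$ between their values. Periodicity of a ray is preserved by isomorphisms and by passing to nonempty final segments. So there are only two cases.

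\medskip\noindent\textbf{Case 1.} $t=p+q\times\omega$ and $t'=p'+q'\times\omega$.

By (R2), $\alpha=\beta+1$, and both $q$ and $q'$ have rank $\beta$. Identify the two values by $f$. The common value is an $\omega$-indexed sum of $\sim_\beta$-classes. Choose a cut $c$ between two consecutive classes that lies beyond both $p+q$ and $p'+q'$. Splitting at $c$ and using (A1), we derive
\[t=p_1+q_1\times\omega,\qquad t'=p'_1+q'_1\times\omega.\]
Here $p_1$ and $p'_1$ denote the part before $c$, and $q_1,q'_1$ are rotations of $q,q'$.

Translation by one copy of $q$ preserves $\sim_\beta$ within $q\times\omega$, by (R1). Since $c$ separates two classes, so do all its translates. Hence each copy of $q_1$ consists of the same finite number $k\geq1$ of whole classes. Similarly each copy of $q'_1$ consists of $k'\geq1$ whole classes.

The sum of $k'$ copies of $q_1$ and the sum of $k$ copies of $q'_1$ both denote the first $kk'$ classes after $c$. They have rank $\beta$, so they are derivably equal. Then (A1) gives $q_1\times\omega=q'_1\times\omega$. The induction hypothesis also gives $p_1=p'_1$.

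\medskip\noindent\textbf{Case 2.} $t=p+D_x$ and $t'=p'+D'_y$, where $D$ and $D'$ are nonperiodic.

The rays $D$ and $D'$ have isomorphic tails, so (A4) contains an axiom $D_a=D'_b$. Let $g$ be an isomorphism that witnesses it. Choose $z\in D_x\cap D_a$ so large that $f(z)\in D'_y\cap D'_b$, and put $z_1=g^{-1}(f(z))$. Then $g^{-1}\circ f$ restricts to an isomorphism from $D_z$ onto $D_{z_1}$.

We claim that $[z,w)\simeq[z_1,w)$ for some $w\in D$ above $z$ and $z_1$. This is trivial if $z=z_1$. Otherwise let $z_0$ be the smaller of the two. Let $h$ be whichever of the above isomorphism and its inverse maps $z_0$ to the larger one. The intervals $[h^n(z_0),h^{n+1}(z_0))$ are all isomorphic to one nonempty ordering $A$. As $D$ is nonperiodic, they are not cofinal in $D$. Take $w$ above all of them. Then both $[z,w)$ and $[z_1,w)$ have type $A\times\omega+C$ for the same $C$.

Split $t$ just before $w$, and $t'$ just before $g(w)$. The two initial parts are isomorphic: $f$ matches the parts before $z$ and $f(z)$, and
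\[[z,w)\simeq[z_1,w)\simeq[f(z),g(w)).\]
They have rank less than $\alpha$, so they are derivably equal. The final parts are $D_w$ and $D'_{g(w)}$, and these are derivably equal by Claim~1.
\end{proof}

\begin{corollary}\label{ce}
For each scattered prefix-free language accepted by a doca, the set of pairs of isomorphic intervals is c.e.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm-comp}]
Let $L_1\simeq L_2$ be the two languages, made prefix-free as above. Apply Corollary~\ref{ce} to $L=aL_1\cup bL_2$, where $a<b$. We use the usual back-and-forth construction.

At each stage we have a finite order-preserving partial map from $aL_1$ to $bL_2$. It divides both languages into finitely many gaps, and we maintain that corresponding gaps are isomorphic. The empty map has this property. To add a word $x$ lying in a gap $I$, we search the corresponding gap $J$ for a word $y$ such that the parts of $I$ and $J$ before $x$ and $y$ are isomorphic, and so are the parts after them. Such a $y$ exists because $I\simeq J$. The search succeeds because the condition is c.e. Adding the words of the two languages alternately, we obtain a computable isomorphism.
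\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sigma}]
Hardness is Proposition~\ref{hard}. Scatteredness is decidable. By Theorem~\ref{thm-comp}, two scattered doca languages $L_1$ and $L_2$ are isomorphic if and only if some program is defined on all of $L_1$, maps it onto $L_2$ and preserves $<_\ell$. For a given program these are $\Pi^0_2$ conditions, so the whole statement is $\Sigma^0_3$.
\end{proof}

\section{From one counter to a stack}\label{sec-stack}

A stack can hold several nested counters. This lets each identification depend on infinitely many earlier ones.

We use first-order recursion schemes. These are finite systems of equations $F(x_1,\ldots,x_r)=t$, where $t$ is built from the $x_i$, the constant $1$, the operation $+$ and the function variables. Unfolding $F$ gives a tree, and substituting orderings for the $x_i$ in its frontier gives an \emph{algebraic operation} on orderings. The values of the nullary operations are exactly the deterministic context-free orderings, and a deterministic pushdown automaton can be computed from the scheme~\cite{Cou83,BE11}.

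Algebraic operations are closed under composition. If $G$ is one and $\Phi$ is a tuple of them, then $F(\bar x)=G(\bar x)+F(\Phi(\bar x))$ defines $\sum_{n\in\omega}G(\Phi^n(\bar x))$. Exchanging the two summands defines the reversed sum. We call these sums \emph{loops} with counter $n$. Inside nested loops, any polynomial in the counters with coefficients in $\N$ is available as a finite ordering. Indeed, we can keep one argument for each monomial up to the required degree, and incrementing a counter replaces each monomial by a sum of such monomials. All polynomials below have coefficients in $\N$.

\begin{definition}
A \emph{table} of level $\alpha$ is a pair $(E,E')$ of orderings such that $T(m)=E+m+E'$ is an $\alpha$-block for every $m\in\N$. It \emph{represents} the equivalence relation on $\N$ given by $T(m)\simeq T(m')$.
\end{definition}

For instance, $(\zeta\times(-\omega),\zeta\times\omega)$ represents equality.

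Let $c,c'$ be polynomials in $\bar n=(n_1,\ldots,n_k)$, and let $p,q$ be polynomials in $\bar n$ and $j$. The \emph{pass} $(c,c',p,q)$ changes an equivalence relation $\approx$ on $\N$ as follows. It visits the tuples $\bar n\in\N^k$ in lexicographic order, taking unions at limit stages. At $\bar n$, it merges the classes of $c(\bar n)$ and $c'(\bar n)$ if $p(\bar n,j)\approx q(\bar n,j)$ holds for all $j$ in the current relation.

\begin{proposition}\label{pass}
Suppose that a table given by schemes represents $\approx$, and that $0$ and $1$ are still inequivalent after a given pass. Then one can compute schemes for a table that represents the result of the pass.
\end{proposition}
\begin{proof}
Consider first a single step $\bar n$, applied to a table of level $\alpha$. Form the $(\alpha+1)$-blocks
\begin{align*}
S(m)&=T(0)\times(-\omega)+T(m)+T(0)\times\omega,\\
U&=T(0)\times(-\omega)+T(1)+T(1)+\textstyle\sum_{j\in\omega}T(p(\bar n,j)),\\
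V&=T(0)\times(-\omega)+T(1)+T(1)+\textstyle\sum_{j\in\omega}T(q(\bar n,j)).
\end{align*}
By Proposition~\ref{merge}, $S(m)\simeq S(m')$ if and only if $m\approx m'$. Since $T(0)\not\simeq T(1)$, neither $U$ nor $V$ is isomorphic to any $S(m)$. An isomorphism from $U$ to $V$ must match the first summands of type $T(1)$. So $U\simeq V$ if and only if the condition of the step holds.

Perform the first two stages of~\eqref{rec} with the pairs $(S(c(\bar n)),U)$ and $(V,S(c'(\bar n)))$. By Proposition~\ref{quotient}, $m\mapsto T_2(S(m))$ is a table that represents the result of the step. It has the form $(P+E,\,E'+P')$, where $P$ and $P'$ are algebraic operations of $E$, $E'$ and the monomials in $\bar n$. Its level is larger than $\alpha$, and the old $T(m)$ is a $\sim_\alpha$-class of the new one.

Now suppose that the body of a loop is given by operations $P,P'$ with these properties. Let $\Phi$ update the table and increment the counter. The reversed sum of the successive values of $P$, and the sum of the successive values of $P'$, are again algebraic operations. Adding them to $E$ and $E'$ gives the union of the successive orderings $T(m)$. By Proposition~\ref{blocks}, this is a table of larger level in which the old $T(m)$ is a $\sim_\alpha$-class. As in Proposition~\ref{quotient}, it represents the union of the successive relations. So the loop has the same properties as its body, and induction on the number of loops finishes the proof.
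\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dpda}]
A \emph{circuit} of height $\omega^k$ has nodes $(\gamma,x)$, where $x\in\N$ and the level $\gamma<\omega^k$ is written as a tuple in $\N^k$. A computable function assigns to each node and each $i,j\in\N$ a \emph{child}. This is a truth value or a node of smaller level. A node is true if there is an $i$ such that its $(i,j)$-th child is true for all $j$.

Given $\beta<\omega^\omega$ and $n$, we can compute a circuit and a node that is true if and only if $n\in\emptyset^{(\beta)}$. To see this, represent the statements $m\in\emptyset^{(\gamma)}$ and $m\notin\emptyset^{(\gamma)}$, for $\gamma\leq\beta$, by nodes of level $\omega\times\gamma$. For $\gamma=0$ or $\gamma$ a limit, each statement is a truth value or a copy of an earlier statement. The statement $m\in\emptyset^{(\gamma+1)}$ says that some halting computation with guessed oracle answers has all its answers correct for $\emptyset^{(\gamma)}$. Its negation says that every such computation has an incorrect answer, and we represent ``the $j$-th computation has an incorrect answer'' by an auxiliary node of level $\omega\times\gamma+1$.

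We evaluate a circuit by two passes. Nesting $(a+b)^2+a$ gives an injective polynomial $\pi$ of each arity. We use the following pairwise distinct numbers as addresses:
\begin{itemize}
\item $0$ for true and $1$ for false;
\item $3\pi(\gamma,x)+2$ for the node $(\gamma,x)$;
\item $3\pi(\gamma,x,i,j)+3$ as an \emph{alias} for its $(i,j)$-th child;
\item $3m+4$, for $m\in\N$, as numbers that will never be merged with anything.
\end{itemize}
The relation ``$a$ is an alias and $b$ is the address of the corresponding child'' is decidable. By Matiyasevich's theorem~\cite{Mat93}, we can compute polynomials $G,H$ such that it holds exactly when $G(a,b,\bar y)=H(a,b,\bar y)$ for some $\bar y$.

Start from equality. The first pass runs over $(a,b,\bar y)$, with $c=a$, $c'=b$, $p=3G+4$ and $q=3H+4$. By induction the numbers $3m+4$ stay in singleton classes. So this pass merges each alias with its child, and does nothing else.

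The second pass runs over $(\gamma,x,i)$, with $c=3\pi(\gamma,x)+2$, $c'=0$, $p=3\pi(\gamma,x,i,j)+3$ and $q=0$. It treats each node after all its children. By induction on the level, exactly the true nodes join the class of $0$, and $1$ never does.

Proposition~\ref{pass} now gives a table $T$ such that a node with address $a$ is true if and only if $T(a)\simeq T(0)$. These two orderings are scattered and effectively deterministic context-free. This is the required many-one reduction.

For the upper bound, let $A$ and $B$ be nonempty scattered deterministic context-free languages. For $x\in A$ and $y\in B$, write $x\cong_\gamma y$ if some isomorphism between the $\sim_\gamma$-classes of $x$ and $y$ maps $x$ to $y$. The relation $\cong_0$ always holds. We have $x\cong_{\gamma+1}y$ if and only if $x\cong_\gamma y$ and the following holds for each integer $n\neq0$. The $n$-th $\sim_\gamma$-classes counted from $x$ and from $y$, within their $\sim_{\gamma+1}$-classes, either are both absent or contain elements related by $\cong_\gamma$. At a limit $\gamma$, the relation $\cong_\gamma$ is the intersection of the earlier ones. Indeed, the $\sim_\gamma$-class of $x$ is built up by the differences between its successive smaller classes, and these differences can be matched separately.

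By effective transfinite recursion~\cite{AK00}, the relations $\sim_\gamma$ and $\cong_\gamma$ are computable from $\emptyset^{(\omega\times\gamma+1)}$, uniformly in $A$, $B$ and $\gamma<\omega^\omega$. Both ranks are below $\omega^\omega$~\cite{BE11}. So with the oracle $\emptyset^{(\omega^\omega)}$ we can find a $\gamma$ for which $A$ and $B$ are single $\sim_\gamma$-classes, and then test whether $x\cong_\gamma y$ for some $x$ and $y$.
\end{proof}

\section{Conclusion}

Decidability of isomorphism does not extend from regular languages to scattered restricted one-counter languages, nor from well-ordered to scattered deterministic context-free languages. In particular, none of these scattered classes has a computable normal form with decidable equality. For deterministic one-counter automata the problem is $\Sigma^0_3$-complete, and an isomorphism can always be chosen computable.

Small instances already express hard questions. Apply Proposition~\ref{quotient} to the pairs $(\langle2n\rangle,\langle n\rangle)$ and $(\langle2n+1\rangle,\langle6n+4\rangle)$. The Collatz conjecture then states that the two definable orderings $\sum_{n\geq1}T(\langle n\rangle)$ and $T(\langle1\rangle)\times\omega$ are isomorphic.

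Our lower bounds start at rank $\omega$, and we have not settled the deterministic problem for finite ranks. Already at rank two it contains the equality problem for morphic words: replacing the letters of a binary morphic word by $\omega$ and $-\omega$ gives a definable ordering, by Proposition~\ref{closure}, and this ordering determines the word. The construction also relies on the automorphisms of $\zeta$-indexed sums. It would be interesting to know what happens for orderings that have no nontrivial automorphism.

\end{document}
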